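\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Zarankiewicz's Problem for Unbalanced Graphs\\ of Bounded VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox, Pach, Sheffer, Suk and Zahl proved that a $K_{t,t}$-free incidence graph of $m$ points
and $n$ sets of VC-dimension $d$ has $O(mn^{1-1/d}+n)$ edges. For $m=n$ and $d\ge3$, Janzer
and Pohoata improved this to $o(n^{2-1/d})$ and conjectured a polynomial saving.

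We obtain a polynomial saving as soon as $m\ge n^{1+\eta}$, for any $\eta>0$. The case $m=n$
remains open. For much larger $m$ we determine the exponent asymptotically in $d$: if
$\log m/\log n=2^{h(\sigma)d}$, where $\frac12<\sigma<1$ and $h$ is the binary entropy
function, and $t$ is large, then the maximum number of edges is $mn^{1-1/((\sigma+o(1))d)}$.
We also show that for $m\ge n^{1/d}$ and $t\ge d$, the bound of Fox et al.\ is tight exactly
when $m=O(n^{2/d})$. Finally, we prove that $(1/\eps)^{(1-o(1))2^d}$ is the number of
vertices needed to guarantee $\eps$-$t$-nets of near-linear size, for large $t$.
\end{abstract}

\section{Introduction}

\lead{Zarankiewicz's problem.}
How many edges can a bipartite graph have if it does not contain $K_{t,t}$? For two parts of
size $n$, K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} gave the bound $O(n^{2-1/t})$. Its
exponent deteriorates as $t$ grows. Graphs that come from geometry usually obey bounds whose
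exponent does not depend on $t$, and the most general known reason is that they have bounded
VC-dimension (see the survey~\cite{Smo}).

\lead{VC-dimension and the bound of Fox et al.}
A set $P$ of vertices of a hypergraph is \emph{shattered} if each of its subsets is the
\emph{trace} $P\cap e$ of some hyperedge $e$. The \emph{VC-dimension} is the size of a
largest shattered set. The VC-dimension of a bipartite graph $G_{A,B}$ is that of the
hypergraph $(A,\{N(b):b\in B\})$. We think of $A$ as points and of $B$ as sets.

Throughout, $d,t\ge2$ are fixed, and implicit constants may depend on them. Let $Z(m,n)$ be
the maximum number of edges in a $K_{t,t}$-free graph $G_{A,B}$ of VC-dimension at most $d$
with $|A|=m$ and $|B|=n$. The dual of such a graph has VC-dimension at most
$d^*=2^{d+1}-1$, by a theorem of Assouad~\cite{Ass}. The result of Fox, Pach, Sheffer, Suk
and Zahl therefore reads as follows.

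\begin{theorem}[\cite{FPSSZ}]\label{thm:fox}
$Z(m,n)=O\big(\min\{mn^{1-1/d}+n,\ nm^{1-1/d^*}+m\}\big)$.
\end{theorem}

Janzer and Pohoata~\cite{JP} used the hypergraph removal lemma to show that
$Z(n,n)=o(n^{2-1/d})$ for $d\ge3$. They raised the question of an asymmetric version, and
made the following conjecture.

\begin{conjecture}[\cite{JP}]\label{conj}
For every $d\ge3$ there is $c=c(d)>0$ such that $Z(n,n)=O(n^{2-1/d-c})$.
\end{conjecture}

To our knowledge, the exponents of Theorem~\ref{thm:fox} have not been improved for any
relation between $m$ and $n$.

\lead{$\eps$-$t$-nets.}
An \emph{$\eps$-$t$-net} of a hypergraph on $m$ vertices is a family of $t$-sets such that
every hyperedge of size at least $\eps m$ contains one of them. Alon et al.~\cite{AJKSY}
proved that in VC-dimension $d$ there are such nets of size $O(\frac1\eps\log\frac1\eps)$,
provided that $m\ge C\eps^{-d^*}$. Keller and Smorodinsky~\cite{KS} observed that a small net
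bounds the number of high-degree vertices in a $K_{t,t}$-free graph. In this way they
recovered Theorem~\ref{thm:fox} in its main range.

\subsection{Our results}

\lead{A polynomial saving.}
Our main result gives the saving of Conjecture~\ref{conj} whenever there are polynomially
more points than sets.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is $c=c(d)>0$ such that for all $t$ and all $m\ge n$,
\[
Z(m,n)=O\big(mn^{1-1/d}\cdot\min\{m/n,\ n^{1/d}\}^{-c}\big).
\]
In particular, if $0<\eta\le1/d$ and $m\ge n^{1+\eta}$, then $Z(m,n)=O(mn^{1-1/d-c\eta})$.
\end{theorem}

We stress that Conjecture~\ref{conj} itself is not settled here. It concerns exactly the
boundary of the range in which Theorem~\ref{thm:main} gives a saving.

\lead{The exponent for very unbalanced graphs.}
As $m$ grows further, the exponent $1/d$ keeps improving. Put
\[
D_s=\sum_{i=s-1}^{d}\binom di,\qquad
E_s=\frac1d\sum_{s<i\le d+1}\binom{d+1}{i}(i-s).
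\]

\begin{theorem}\label{thm:upper}
For every integer $2\le s\le d$, we have $Z(m,n)=O(mn^{1-1/s}+nm^{1-1/D_s})$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every real $0<s<d+1$ and every $t\ge2^{d+2}$, we have
$Z(m,n)=\Omega_s(\min\{mn^{1-1/s},\ nm^{1-1/E_s}\})$.
\end{theorem}

For integer $s\le d$ we have $E_s\ge D_{s+1}/d\ge D_s/(d^2+d)$. Thus the two theorems locate
the value of $\log m/\log n$ at which the density drops to $n^{-1/s}$ up to a factor of
$O(d^2)$, on a scale that is exponential in $d$. This determines the exponent
asymptotically. Write $h$ for the binary entropy function.

\begin{corollary}\label{cor:curve}
Let $\frac12<\sigma-\gamma<\sigma+\gamma<1$, let $d$ be large in terms of $\sigma,\gamma$,
and let $t\ge2^{d+2}$. If $m=\lfloor n^\alpha\rfloor$ with $\alpha=2^{h(\sigma)d}$, then
\[
\Omega\big(mn^{1-\frac1{(\sigma-\gamma)d}}\big)\le Z(m,n)\le
O\big(mn^{1-\frac1{(\sigma+\gamma)d}}\big).
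\]
\end{corollary}

In this whole range, Theorem~\ref{thm:fox} gives only $O(mn^{1-1/d})$.

\lead{When the bound of Fox et al.\ is tight.}
The theorem of Janzer and Pohoata extends down to $m=\omega(n^{2/d})$, and no further.

\begin{theorem}\label{thm:tight}
Let $t\ge d\ge2$ and $n\to\infty$. If $n^{1/d}\le m=O(n^{2/d})$, then
$Z(m,n)=\Theta(mn^{1-1/d})$. If $m/n^{2/d}\to\infty$, then $Z(m,n)=o(mn^{1-1/d})$.
\end{theorem}

\lead{The threshold for small $\eps$-$t$-nets.}
Our upper bounds are proved in a weighted form, which also produces $\eps$-$t$-nets.

\begin{theorem}\label{thm:nets}
Let $1\le s\le d$ be an integer and let $\eps\le\frac12$. Every hypergraph of VC-dimension at
most $d$ on at least $C\eps^{-D_s}$ vertices, where $C=C(d,t)$, has an $\eps$-$t$-net of size
$O(\eps^{-s}\log\frac1\eps)$. In particular, $C\eps^{-2^d}$ vertices guarantee size
$O(\frac1\eps\log\frac1\eps)$.

On the other hand, if $t\ge2^{d+2}$, then for some $s'>1$ and all small $\eps$ there is such
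a hypergraph on $\lceil\eps^{-(1-1/d)2^d}\rceil$ vertices whose $\eps$-$t$-nets all have size
$\Omega(\eps^{-s'})$.
\end{theorem}

\subsection{Related work}

The closest work is~\cite{JP}, which builds on the result of Sudakov and Tomon~\cite{ST}
towards a conjecture of Conlon and Lee~\cite{CL}. Axenovich and Zimmermann~\cite{AZ} gave a
common generalization of \cite{JP} and~\cite{ST}, again with a saving of $o(1)$. We take from
these papers the division of $d$-sets into light and heavy ones, and the second part of
Theorem~\ref{thm:tight} is an adaptation of their argument.

The proof of Theorem~\ref{thm:main} uses no removal lemma. Its central step duplicates an
edge over a separating set, as in the work of Erd\H{o}s and Simonovits~\cite{ES} on the cube
and of Jiang, Ma and Yepremyan~\cite{JMY} on generalized cubes. Here the resulting
configuration has to be induced, and all smaller traces have to be found as well.
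Theorem~\ref{thm:upper} is a two-round form of dependent random choice~\cite{AKS,Fur}; for
the one-round form in $K_{t,t}$-free graphs, see Hunter et al.~\cite{HMST}. We do the
bookkeeping with logarithms of probabilities, in the spirit of Li and Szegedy~\cite{LS}.
Theorem~\ref{thm:lower} follows by the deletion method, applied as in~\cite{JP}.

\subsection{Organization of the paper}

Section~\ref{sec:spread} states the weighted theorem and derives the upper bounds from it.
Section~\ref{sec:tools} develops the tools. The polynomial saving is proved in
Section~\ref{sec:saving}, very unbalanced graphs are treated in Section~\ref{sec:very}, and
tightness in Section~\ref{sec:tight}. Appendix~\ref{app} explains where the argument stops
when $m=n$.

\section{From Spread Measures to $K_{t,t}$-free Graphs and $\eps$-$t$-Nets}
\label{sec:spread}

\begin{definition}
An \emph{$(\eps,m,M)$-system} consists of a finite hypergraph $(V,\E)$ and a probability
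measure $\mu$ with support $\E$, such that:
\begin{enumerate}
\item $|V|=m$, the VC-dimension is at most $d$, and all hyperedges have size at least
$\eps m$;
\item $\mu[Q]\le1/M$ for every $t$-set $Q\subset V$, where
$\mu[Q]=\mu(\{e\in\E:Q\subset e\})$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:weighted}
There is $C=C(d,t)$ such that the following hold for every $(\eps,m,M)$-system with
$\eps m\ge C$.
\begin{enumerate}
\item[(a)] $M\le C\eps^{-d}$.
\item[(b)] If $d\ge3$ and $m\ge\eps^{-d}$, then
$M\le C\eps^{-d}\min\{\eps^dm,1/\eps\}^{-c_0}$, where $0<c_0=c_0(d)\le1$.
\item[(c)] If $1\le s\le d$ is an integer and $m\ge C\eps^{-D_s}$, then $M\le C\eps^{-s}$.
\item[(d)] $M=o(\eps^{-d})$ as $\eps\to0$ and $\eps^2m\to\infty$.
\end{enumerate}
\end{theorem}

Let $M(\eps)$ be the supremum of $M$ over all systems with given $\eps$ and $m$. In a graph
counted by $Z(m,n)$, let $B_x$ be the set of vertices of $B$ of degree at least $xm$. The
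uniform measure on their neighborhoods shows that $|B_x|\le(t-1)M(x)$. This is the count of
heavy vertices from~\cite{KS}, in weighted form. Since $|E(G)|=m\int_0^1|B_x|\,dx$, for every
$0<\eps\le1$ we get
\begin{equation}\label{eq:cake}
Z(m,n)\le\eps mn+tm\int_\eps^1M(x)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Let $K=\min\{m/n,n^{1/d}\}$, $c=c_0/(2d)$ and
$\eps=n^{-1/d}K^{-c}$. Then $\eps m\ge n^{1-1/d}\ge C$. For $\eps\le x\le K^{-1/2}$ we have
$\min\{x^dm,1/x\}\ge K^{1/2}$, so (b) gives $M(x)\le Cx^{-d}K^{-c_0/2}$. For larger $x$ we
use (a). By~\eqref{eq:cake},
\[
Z(m,n)\le\eps mn+O\big(m\eps^{1-d}K^{-c_0/2}+mK^{(d-1)/2}\big).
\]
As $K^{d-1}\le n^{1-1/d}$, each term is $O(mn^{1-1/d}K^{-c})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eps=\max\{n^{-1/s},(C/m)^{1/D_s}\}$. If $\eps\ge1$, the bound is trivial. Otherwise (c)
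applies to all $x\ge\eps$, and \eqref{eq:cake} gives
$Z(m,n)\le\eps mn+O(m\eps^{1-s})$, where $\eps^{1-s}\le n^{1-1/s}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tight}]
The bound $O(mn^{1-1/d})$ is Theorem~\ref{thm:fox}. Suppose that $m/n^{2/d}\to\infty$, fix
$0<\gamma<1$, and let $\eps=\gamma n^{-1/d}$. Use (d) for $x\le n^{-1/(2d)}$ and (a) for
larger $x$. Then \eqref{eq:cake} gives $Z(m,n)\le(\gamma+o(1))mn^{1-1/d}$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:nets}]
Discard the hyperedges of size less than $\eps m$, and put $M=C\eps^{-s}$. By (c), every
probability measure $\mu$ on the remaining hyperedges has a $t$-set with $\mu[Q]\ge1/M$. By
the minimax theorem, there is a probability measure $\nu$ on $t$-sets such that
$\nu(\binom et)\ge1/M$ for each remaining $e$. The sets $\binom et$ form a hypergraph of
VC-dimension $O(d\log t)$~\cite{AJKSY}. The $\eps$-net theorem~\cite{HW}, applied with the
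measure $\nu$, gives a family of $O(M\log M)$ $t$-sets that meets all of them.
\end{proof}

\section{Random Configurations in a System}\label{sec:tools}

We call the elements of $V$ \emph{points}. Logarithms are natural, and
\[
I=\log(1/\eps),\qquad L=\log m,\qquad S=\log M.
\]
We argue by contradiction along a sequence of systems. For real random variables $X,Y$, write
$X\preceq Y$ if $\max\{X-Y,0\}$ is bounded in probability along the sequence. Write
$X\approx Y$ if $X\preceq Y\preceq X$, and $X\ll Y$ if $Y-X\to\infty$ in probability.
Boundedly many such relations may be added and chained.

\subsection{Costs}

Let $W$ be a random tuple whose entries are points and hyperedges. Let $\pi$ be the product
measure that is uniform on each point entry and equals $\mu$ on each hyperedge entry. The
\emph{cost} of $W$ is the random variable
\[
D(W)=\log\frac{p_W(W)}{\pi(W)},
\]
where $p_W$ is the probability mass function of $W$. Put $D(W\mid W')=D(W,W')-D(W')$. This is
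the logarithm of the conditional probability of the observed value of $W$, divided by
$\pi(W)$. For a tuple $Q$ of points and a tuple $Z$ of hyperedges, put
\[
w(Q)=-\log\mu[Q],\qquad u(Z)=\log\frac m{|\bigcap Z|}.
\]

To \emph{sample $z$ through $Q$} means to draw $z$ from $\mu$ conditioned on containing $Q$,
using fresh randomness. The cost of $z$ given all earlier variables is then exactly $w(Q)$.
Likewise, a fresh uniform point of $\bigcap Z$ costs exactly $u(Z)$. A \emph{copy of $W$ over
$W'$} is a new variable which, given all earlier variables, has the conditional law of $W$
given $W'$.

\begin{lemma}\label{lem:cost}
\begin{enumerate}
\item[(i)] $D(W\mid W',W'')\succeq D(W\mid W')\succeq0$.
\item[(ii)] If $Q$ is part of $W$ and always $Q\subset z$, then $D(z\mid W)\succeq w(Q)$. If
$Z$ is part of $W$ and always $a\in\bigcap Z$, then $D(a\mid W)\succeq u(Z)$.
\end{enumerate}
\end{lemma}

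\begin{proof}
Let $p(\cdot\mid Y)$ be the conditional law of $X$ given $Y$, and let $q(\cdot\mid Y)$ be any
nonnegative measure of total mass at most $1$. The ratio $q(X\mid Y)/p(X\mid Y)$ has
expectation at most $1$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\log p(X\mid Y)\succeq\log q(X\mid Y).
\end{equation}
The four assertions follow by taking $q$ to be, respectively, the law of $W$ given $W'$, the
measure $\pi$, the measure $\mu$ conditioned on containing $Q$, and the uniform measure on
$\bigcap Z$.
\end{proof}

We use this lemma and the chain rule without further mention. The next lemma is our source of
non-incidences.

\begin{lemma}\label{lem:miss}
Let a random point $a$ and a random hyperedge $z$ be conditionally independent given $W$. For
every $\omega$, the probability that
\[
a\in z,\qquad D(a\mid W)\le L-\omega,\qquad D(z\mid W)\le S-\omega
\]
all hold is at most $((t^2+1)e^{-\omega})^{1/t}$. In particular, if $D(a\mid W)\ll L$ and
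$D(z\mid W)\ll S$, then $a\notin z$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix the value of $W$. Let $\alpha$ and $\beta$ be the conditional laws of $a$ and $z$,
restricted to the values that satisfy the two inequalities. Then $\alpha(v)\le e^{-\omega}$
for every point $v$, and $\beta\le e^{-\omega}M\mu$. By Jensen's inequality,
\[
\Big(\sum_{f\in\E}\beta(f)\alpha(f)\Big)^t\le\sum_{f\in\E}\beta(f)\alpha(f)^t
=\sum_{v_1,\dots,v_t}\alpha(v_1)\cdots\alpha(v_t)\,\beta(\{f:v_1,\dots,v_t\in f\}).
\]
Tuples with a repeated entry contribute at most $t^2e^{-\omega}$. The others contribute at
most $e^{-\omega}$.
\end{proof}

\subsection{Complete bipartite configurations are expensive}

Let $C_0=C_0(d,t)$ be a large integer. Call a tuple or set $Q$ of points \emph{light} if
$\mu[Q]\le C_0/M$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:light}
If $U$ is a subset of a hyperedge and $|U|\ge C_0$, then at least a $1/(2d+2)$ fraction of
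the tuples in $U^d$ are light. In particular, $U$ contains a light $d$-set.
\end{lemma}

\begin{proof}
Suppose not, and choose $a_1,\dots,a_{d+1}\in U$ uniformly and independently. With
probability at least $\frac12$, all $d$-subtuples are heavy, and hence so are all shorter
subtuples. For each $J\subsetneq[d+1]$, sample $z_J$ through $a_J=(a_j)_{j\in J}$. For
$i\notin J$, apply Lemma~\ref{lem:miss} to $a_i$ and $z_J$, with $W=a_J$ and
$\omega=\log C_0$. If $C_0$ is large, then with positive probability $a_i\notin z_J$ for all
$J$ and all $i\notin J$. The hyperedge containing $U$ supplies the full trace, so $d+1$
points are shattered, a contradiction. For the last assertion, note that at most a $d^2/C_0$
fraction of $U^d$ has a repeated entry.
\end{proof}

For $k\ge1$, count pairs consisting of $Z\in\E^k$ and a light $d$-tuple in $\bigcap Z$,
with weight $\mu^k(Z)$. Lemma~\ref{lem:light} gives
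\begin{equation}\label{eq:moment}
\sum_{Z\in\E^k,\ |\bigcap Z|\ge C_0}\mu^k(Z)\,e^{-d\,u(Z)}\le(2d+2)(C_0/M)^k .
\end{equation}
The case $k=1$ proves Theorem~\ref{thm:weighted}(a).

\begin{lemma}\label{lem:biclique}
Let $Z$ be any random $k$-tuple of hyperedges with a common point, where $k\le d+1$.
\begin{enumerate}
\item[(i)] $u(Z)\succeq\min\{L,\ (kS-D(Z))/d\}$.
\item[(ii)] If $Q$ is a random $j$-tuple of points of $\bigcap Z$ and $j,k\le d$, then
$D(Q,Z)\succeq jk\min\{S,L\}/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\bigcap Z|<C_0$, then $u(Z)\ge L-\log C_0$. The terms of~\eqref{eq:moment}, divided by
its right-hand side, define a measure $q$ of mass at most $1$. Hence \eqref{eq:markov} gives
$D(Z)\succeq kS-d\,u(Z)$ on the event $|\bigcap Z|\ge C_0$. This proves (i). Part (ii)
follows from (i), since $D(Q,Z)\succeq D(Z)+j\,u(Z)$, $D(Z)\succeq0$ and $j,k\le d$.
\end{proof}

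\section{A Polynomial Saving}\label{sec:saving}

In this section we prove Theorem~\ref{thm:weighted}(b). Replacing $M$ by
$\min\{M,\eps^{-d}\}$ loses only a constant factor, by part (a). So we may assume that
\[
\delta=dI-S\ge0,\qquad\text{and we put}\quad\eta=\min\{L-dI,\ I\}\ge0 .
\]
It suffices to show that $\eta\le\kappa\delta+O(1)$ for some $\kappa=\kappa(d)\ge1$, since
then (b) holds with $c_0=1/\kappa$. Suppose instead that $\eta-\kappa\delta\to\infty$ along a
sequence of systems, where $\kappa$ is large in terms of $d$.

In this section only, the relations $\preceq$ and $\approx$ allow an additional error of
$O(\delta)$, with a constant that depends on $d$ alone. We choose $\kappa$ much larger than
the finitely many constants that arise. Then $X\preceq dI$ implies $X\ll L$, and
$X\preceq dI-\eta/d$ implies $X\ll S$. Lemma~\ref{lem:biclique}(ii) becomes
\begin{equation}\label{eq:bic}
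D(Q,Z)\succeq jkI\qquad\text{for $j\le d$ points lying in $k\le d$ hyperedges.}
\end{equation}

We construct points $a_1,\dots,a_{d+1}$ that are shattered with probability $1-o(1)$. Write
$R=\{3,\dots,d+1\}$, so that $|R|=d-1$.

\lead{Step 1: $d$ points in two hyperedges.}
Draw $x$ from $\mu$, draw $a_1$ uniformly from $x$, and sample $y$ through $a_1$. We have
$D(x)=0$ and $D(x,a_1)\le I$. Hence $w(a_1)\preceq D(x\mid a_1)\preceq I$, and so
\begin{equation}\label{eq:xya}
D(x,y,a_1)\preceq2I .
\end{equation}
In particular, $u(x,y)\preceq2I$. Draw $a_i$, for $i\in R$, uniformly and independently from
$x\cap y$. Let $T_0=(a_i)_{i\in R}$ and $T=(a_1,T_0)$. Then
\[
D(T)+2w(T)\preceq D(x,y,T)\preceq2dI .
\]
On the other hand, \eqref{eq:bic} applied to $T$ and $d$ auxiliary hyperedges sampled through
$T$ gives $D(T)+d\,w(T)\succeq d^2I$. Since $d\ge3$, it follows that $w(T)\succeq dI$ and
$D(T)\approx0$.

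Let $Q$ be a subtuple of $T$. By~\eqref{eq:bic}, $D(a\mid x)\succeq I$ for every random point
$a$ of $x$. Therefore
\[
2dI\succeq D(x,y,T)\succeq D(x,Q)+(d-|Q|)I+w(T),
\]
which gives $w(Q)\preceq D(x,Q)\preceq|Q|I$. Also, $D(Q)+w(Q)\succeq|Q|I$ by~\eqref{eq:bic},
applied with one hyperedge sampled through $Q$. Altogether,
\begin{equation}\label{eq:flat}
D(Q)\approx0,\qquad w(Q)\approx D(x,Q)\approx|Q|I\qquad\text{for all }Q\subset T .
\end{equation}

\lead{Step 2: the point $a_1$ is not determined by $F$.}
For each $i\in R$, sample $b_i$ through $T\setminus a_i$, and let $b=(b_i)_{i\in R}$.
By~\eqref{eq:flat},
\begin{equation}\label{eq:total}
D(x,y,T,b)\preceq2dI+(d-1)^2I=(d^2+1)I .
\end{equation}
Let $F=(x,T_0,b)$ consist of all these variables except $a_1$ and $y$. Then
\[
D(F)\succeq D(T_0)+w(T_0)+\sum_{i\in R}w(T_0\setminus a_i)\succeq(d-1)^2I .
\]
Subtracting this from~\eqref{eq:total}, and using $D(y\mid a_1,F)\succeq w(T)\succeq dI$, we
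obtain
\begin{equation}\label{eq:pair}
D(a_1,y\mid F)\preceq2dI,\qquad D(a_1\mid F)\preceq dI .
\end{equation}

\lead{Step 3: the hyperedge $y$ is not determined by $F$.}
Let $Z=(x,y,b)$. These $d+1$ hyperedges all contain $a_1$. For $i\in R$, the $d$ hyperedges
of $Z_i=Z\setminus b_i$ also contain $a_i$. Define
\[
\tau=D(a_1,Z)-(d+1)I,\qquad\tau_i=D(a_1,Z_i)-dI .
\]
We claim that $\tau\preceq0$. Apply~\eqref{eq:bic} to $Z_i$, the point $a_1$, and $d-1$
auxiliary uniform points of $\bigcap Z_i$. This gives $u(Z_i)\succeq dI-\tau_i/(d-1)$. Hence,
by~\eqref{eq:total},
\[
(d^2+1)I\succeq D(a_1,Z)+\sum_{i\in R}u(Z_i)\succeq
(d^2+1)I+\tau-\frac1{d-1}\sum_{i\in R}\tau_i .
\]
That is, $\sum_{i\in R}(\tau-\tau_i)\preceq0$. In the other direction, we argue as in the
proof of Han's inequality:
\[
\tau-\tau_i=D(b_i\mid a_1,Z_i)-I\succeq D(b_i\mid a_1,x,y,b_3,\dots,b_{i-1})-I .
\]
Summing over $i\in R$ and using~\eqref{eq:xya}, we get
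\[
\sum_{i\in R}(\tau-\tau_i)\succeq D(a_1,Z)-D(a_1,x,y)-(d-1)I\succeq\tau .
\]
This proves the claim.

It follows that $D(Z)+u(Z)\preceq(d+1)I$. Substituting this into
Lemma~\ref{lem:biclique}(i), with $k=d+1$, yields
\[
u(Z)\succeq\min\{L,(d+1)I\}=dI+\eta .
\]
Since $D(a_1\mid y,F)\succeq u(Z)$, we conclude from~\eqref{eq:pair} that
\begin{equation}\label{eq:yfree}
D(y\mid F)\preceq dI-\eta .
\end{equation}

\lead{Step 4: traces of size $d$ and $d+1$.}
Let $(a_2,y')$ be a copy of $(a_1,y)$ over $F$, and let $P=(a_1,\dots,a_{d+1})$. By
construction,
\[
P\subset x,\qquad P\setminus a_1\subset y',\qquad P\setminus a_2\subset y,\qquad
P\setminus a_i\subset b_i\quad(i\in R).
\]
Given $F$, the point $a_2$ is independent of $y$, and $a_1$ is independent of $y'$. By
\eqref{eq:pair}, \eqref{eq:yfree} and Lemma~\ref{lem:miss}, with probability $1-o(1)$ we have
$a_2\notin y$ and $a_1\notin y'$. For $i\in R$, the variables $a_i$ and $b_i$ are independent
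given $T\setminus a_i$. By~\eqref{eq:flat}, their conditional costs are $\approx0$ and
$\approx(d-1)I$, respectively. So $a_i\notin b_i$ with probability $1-o(1)$. All traces of
size $d$ and $d+1$ are now realized.

\lead{Step 5: smaller traces.}
We have $D(a_2\mid F,a_1)=D(a_2\mid F)\preceq dI$. Moreover, \eqref{eq:total} and
$D(y\mid a_1,F)\succeq dI$ give $D(F,a_1)\preceq(d^2-d+1)I$. Together with~\eqref{eq:flat},
this shows that
\begin{equation}\label{eq:P}
D(x,P,b)\preceq(d^2+1)I,\qquad D(x,P)\preceq2dI .
\end{equation}
Put $\theta=D(x,P)-(d+1)I$. Every point of $P$ costs $\succeq I$ given $x$, so
\begin{equation}\label{eq:theta}
w(Q)\preceq D(x,Q)\preceq|Q|I+\theta\qquad\text{for all }Q\subset P .
\end{equation}
This is useful when $\theta$ is small. We next derive a bound that is useful when $\theta$ is
large.

Let $w_i=w(P\setminus a_i)$ for $i\in R$. Since $D(x,P,b)\succeq D(x,P)+\sum_iw_i$,
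inequality~\eqref{eq:P} gives
\[
\sum_{i\in R}w_i\preceq(d-1)dI-\theta .
\]
Apply~\eqref{eq:bic} to $P\setminus a_i$, the hyperedge $x$, and $d-1$ auxiliary hyperedges
sampled through $P\setminus a_i$. By~\eqref{eq:theta}, this gives
$w_i\succeq dI-\theta/(d-1)$. These $d-1$ lower bounds add up to the upper bound on the sum.
Hence
\begin{equation}\label{eq:wi}
w_i\approx dI-\frac\theta{d-1}\qquad\text{for all }i\in R .
\end{equation}

Now let $Q\subset P$ with $|Q|\le d-1$. If $Q=T_0$, then $w(Q)\preceq(d-1)I$
by~\eqref{eq:flat}. Otherwise $Q$ omits some $a_i$ with $i\in R$, so $w(Q)\le w_i$. Averaging
\eqref{eq:theta} and~\eqref{eq:wi} with weights $\frac1d$ and $\frac{d-1}d$ cancels $\theta$
and gives $w(Q)\preceq dI-I/d$. In both cases $w(Q)\ll S$, because $\eta\le I$. For an entry
$a$ of $P$ outside $Q$, \eqref{eq:P} and~\eqref{eq:bic} give
\[
D(a\mid Q)\preceq D(x,P)-D(x,P\setminus a)\preceq dI ,
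\]
and so $D(a\mid Q)\ll L$. By Lemma~\ref{lem:miss}, with probability $1-o(1)$ a hyperedge
sampled through $Q$ misses all the other points of $P$.

Thus all $2^{d+1}$ traces are realized with probability $1-o(1)$. In that event the entries
of $P$ are distinct and form a shattered set, a contradiction. \qed

\section{Very Unbalanced Graphs}\label{sec:very}

\subsection{The upper bound}

We choose the hyperedges for the large traces first, then the points, and then the hyperedges
for the small traces.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(c)]
If the statement fails, there is a sequence of systems with $sI\ll S$ and $D_sI\ll L$. Call
$J\subset[d+1]$ \emph{large} if $|J|\ge s$. Each index $i$ lies in exactly $D_s$ large sets.

Draw $x$ from $\mu$ and $a_0$ uniformly from $x$. Then
$D(a_0)+w(a_0)\preceq D(x,a_0)\le I$, and in particular $w(a_0)\preceq I$. For each large
$J$, sample $z_J$ through $a_0$. Let $Z$ be the tuple of these hyperedges, and let
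$Z_i=(z_J)_{J\ni i}$. For $i=1,\dots,d+1$, let $a_i$ be a copy of $a_0$ over $Z_i$. Then
$a_i\in\bigcap Z_i$. Since $D(a_0,Z_i)=D(a_0)+D_sw(a_0)\preceq D_sI$, we have
\begin{equation}\label{eq:ai}
D(a_i\mid Z_i)\preceq D_sI\ll L .
\end{equation}

Let $J$ be large and $i\notin J$. Given $(a_0,Z_i)$, the variables $a_i$ and $z_J$ are
independent, with costs $D(a_i\mid Z_i)\ll L$ and $w(a_0)\ll S$. By Lemma~\ref{lem:miss},
$a_i\notin z_J$ with probability $1-o(1)$. So the large traces are realized.

Now let $|J|\le s-1$. Write $z=z_{[d+1]}$, $Z^-=Z\setminus z$ and $Z_i^-=Z_i\setminus z$. The
$a_i$ are independent given $Z$, so the chain rule gives
\begin{align*}
D(z\mid a_J,Z^-)&=D(z\mid Z^-)+D(a_J\mid Z)-D(a_J\mid Z^-)\\
&\preceq D(z\mid Z^-)+\sum_{i\in J}\big(D(a_i\mid Z_i)-D(a_i\mid Z_i^-)\big).
\end{align*}
Here $D(z\mid Z^-)\preceq D(z\mid Z^-,a_0)=w(a_0)\preceq I$. The $i$th summand equals
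$D(z\mid a_i,Z_i^-)-D(z\mid Z_i^-)$. Since $(a_i,Z_i)$ has the law of $(a_0,Z_i)$, this is
$\preceq w(a_i)\preceq I$. Therefore
\[
w(a_J)\preceq D(z\mid a_J,Z^-)\preceq(|J|+1)I\le sI\ll S .
\]
Sample $z_J$ through $a_J$. For $i\notin J$, apply Lemma~\ref{lem:miss} with $W=(a_J,Z)$,
using~\eqref{eq:ai}. It shows that $a_i\notin z_J$ with probability $1-o(1)$. Hence
$a_1,\dots,a_{d+1}$ are shattered with probability $1-o(1)$, a contradiction.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:random}
Let $0<s<d+1$ and $t\ge2^{d+2}$. There is $c>0$ with the following property. If $0<p\le1$ and
\[
np^s\le1,\qquad mp^{E_s}\le c,\qquad pn\ge1,\qquad pm\ge80,
\]
then there is a $K_{t,t}$-free graph $G_{A,B}$ of VC-dimension at most $d$, with $|A|=m$ and
$|B|=n$, in which at least $n/2$ vertices of $B$ have degree at least $pm/4$.
\end{lemma}

\begin{proof}
Include each edge independently with probability $p$. Let $\Gamma$ be the incidence graph of
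$[d+1]$ and its subsets of size greater than $s$. The expected number of copies of $\Gamma$
with $[d+1]$ in $A$ is at most
\[
m^{d+1}\prod_{|J|>s}np^{|J|}\le m(mp^{E_s})^d\le cm .
\]
Since $t\ge E_s+s$, the expected number of copies of $K_{t,t}$ is at most $(mnp^t)^t\le c$.

For each copy of either kind, delete all edges at its first vertex in $A$. The resulting
graph is $K_{t,t}$-free. It has no shattered $(d+1)$-set, since such a set would give a copy
of $\Gamma$. Conditioned on the presence of a given copy, its first vertex has expected
degree at most $t+pn\le(t+1)pn$. So for small $c$, the expected number of deleted edges is at
most $pmn/80$, and the expected number of vertices of $B$ that lose more than $pm/4$ edges is
at most $n/20$. By Chebyshev's inequality, the expected number of vertices of $B$ whose
original degree is below $pm/2$ is also at most $n/20$. The lemma follows.
\end{proof}

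\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p=\min\{n^{-1/s},(c/m)^{1/E_s}\}$. We need $\Omega(pmn)$ edges. If $pn<1$ or $pm<80$,
take a graph in which all vertices of $A$, respectively of $B$, have degree $1$. Otherwise
apply Lemma~\ref{lem:random}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
The function $h$ is strictly decreasing on $(\frac12,1)$. For
$s=\lfloor(\sigma+\gamma)d\rfloor$ we have $D_s=2^{(h(\sigma+\gamma)+o(1))d}\le\alpha$, so
the first term of Theorem~\ref{thm:upper} dominates. For $s=(\sigma-\gamma)d$ we have
$E_s=2^{(h(\sigma-\gamma)+o(1))d}\ge\alpha s$, so the first term of Theorem~\ref{thm:lower}
is the minimum.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:nets}]
We have $E_1=((d-1)2^d+1)/d$. By continuity, $E_{s'}>(1-1/d)2^d>1$ for some $s'>1$. Apply
Lemma~\ref{lem:random} with $s'$, $p=4\eps$, $n=\lfloor p^{-s'}\rfloor$ and the given $m$.
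At least $n/2$ neighborhoods have size at least $\eps m$, and each $t$-set lies in fewer than
$t$ of them. So every $\eps$-$t$-net has size at least $n/(2t)$.
\end{proof}

\section{Tightness of the Bound of Fox et al.}\label{sec:tight}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tight}]
We use a standard construction (see, e.g.,~\cite{Con}). Take a prime $q$ with
$n^{1/d}/2\le q\le n^{1/d}$. Let $B$ be the set of graphs of polynomials of degree less than
$d$ over $\mathbb F_q$, and let $A$ be any $\min\{m,q^2\}=\Omega(m)$ points of
$\mathbb F_q^2$. Add isolated vertices as needed. Any $d$ points lie on at most one curve, so
the incidence graph is $K_{t,t}$-free and has VC-dimension at most $d$. Each point lies on
$q^{d-1}$ curves, which gives $\Omega(mn^{1-1/d})$ edges.
\end{proof}

It remains to prove Theorem~\ref{thm:weighted}(d). We follow~\cite{JP,ST}, and use the
hypergraph removal lemma~\cite{Gow,NRS} in the following form. For every $\beta>0$ there is
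$\beta'>0$ such that, for large $k$, if at least $\beta k^d$ edges must be deleted from a
$k$-vertex $d$-uniform hypergraph to destroy all its $(d+1)$-cliques, then it has at least
$\beta'k^{d+1}$ such cliques.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(d)]
Suppose that $\eps\to0$, $\eps^2m\to\infty$ and $M=\Omega(\eps^{-d})$. Draw $x$ from $\mu$,
and draw $P=(a_1,\dots,a_{d+1})$ uniformly from $x^{d+1}$. If $Q\subset P$ and $|Q|\le d-1$,
then $w(Q)\preceq D(x,Q)\le(d-1)I\ll S$, and $D(a\mid x,Q)\le I\ll L$ for the other entries
$a$ of $P$. By Lemma~\ref{lem:miss}, all traces of size at most $d-1$ are realized with
probability $1-o(1)$. So it suffices to realize all traces of size $d$ with probability
$\Omega(1)$.

For $y\in\E$, let $\rho(y)=|x\cap y|/|x|$. The sum $\sum_y\mu(y)\rho(y)$ is the average of
$\mu[a]$ over $a\in x$. Since $w(a_1)\preceq I$, it is $\Omega(\eps)$ with probability at
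least $\frac12$. Fix such an $x$.

By Lemma~\ref{lem:light} and Ramsey's theorem, there is a constant $r$ such that every
$r$-subset of $x$ contains $d+1$ points all of whose $d$-subsets are light. Hyperedges with
$|x\cap y|<r$ contribute at most $r/(\eps m)=o(\eps)$ to the sum. Also,
\[
\sum_y\mu(y)\rho(y)^t\le\frac1M+\frac{t^2}{\eps m}=o(\eps).
\]
So for some $\gamma=o(1)$, hyperedges with $\rho(y)>\gamma$ contribute $o(\eps)$ as well. Let
$\mathcal Y$ be the set of the remaining hyperedges. By Jensen's inequality,
$\sum_{y\in\mathcal Y}\mu(y)\rho(y)^d=\Omega(\eps^d)$.

Let $\mathcal G$ be the $d$-uniform hypergraph on $x$ formed by the light $d$-sets that lie
in some $y\in\mathcal Y$. Suppose that deleting a family $\mathcal R$ of its edges destroys
all $(d+1)$-cliques. For $y\in\mathcal Y$, every $r$-subset of $x\cap y$ contains a member of
$\mathcal R$. So $x\cap y$ contains at least $(|x\cap y|/r)^d$ members. Since the members are
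light,
\[
|\mathcal R|\cdot\frac{C_0}M\ge\sum_{y\in\mathcal Y}\mu(y)\Big(\frac{\rho(y)|x|}r\Big)^d
=\Omega(\eps^d|x|^d).
\]
Hence $|\mathcal R|=\Omega(|x|^d)$, and by the removal lemma $P$ is a clique of $\mathcal G$
with probability $\Omega(1)$. For each edge $Q$ of $\mathcal G$, fix $y_Q\in\mathcal Y$
containing it. The probability that $P\subset y_Q$ for some $Q\subset P$ is at most
$(d+1)\gamma=o(1)$. So with probability $\Omega(1)$, the hyperedges $y_Q$ realize all traces
of size $d$. Then $P$ is shattered with positive probability, a contradiction.
\end{proof}

\appendix
\section{Comparison between Theorem~\ref{thm:main} and Conjecture~\ref{conj}}\label{app}

\lead{Where the imbalance is used.}
In Section~\ref{sec:saving}, the pair $(a_1,y)$ has cost about $2dI$ given $F$. A pair that
is determined by $F$ has cost at least $L+S$. To duplicate the pair we therefore need
$L+S>2dI$ with room to spare, which for a graph of density $\eps$ means
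$mn\,\eps^{2d}\gg1$. At $\eps=n^{-1/d}$ this is exactly the condition $m/n\to\infty$. Our
argument gives no saving when $m\le n$.

\lead{The remaining range.}
Write $m=n^\alpha$ and let $t\ge d\ge3$. The bound $mn^{1-1/d}$ is tight for
$1/d\le\alpha\le2/d$, is not tight for $\alpha>2/d$, and can be improved polynomially for
$\alpha>1$. Whether a polynomial saving holds for $2/d<\alpha\le1$ is open.
Conjecture~\ref{conj} is the endpoint $\alpha=1$ of this range.

\end{document}
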